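# A short proof that trisection distances converge under stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Islambouli showed that the dual distance and the pants distance between two trisections converge, under stabilization, to invariants of the underlying pair of 4-manifolds. We give a short proof that does not use the path-lifting lemma on which the original argument rests. The idea is to count only paths that leave some curve fixed. The resulting distance is monotone from the start and eventually equals the usual one. In a separate section we show that the limit is the minimum over all pairs of trisections and that it satisfies the triangle inequality, which had been expected to fail.

## 1. Introduction

### Definitions

All 4-manifolds being trisected are smooth, closed, connected and oriented. A *$(g,k)$-trisection* $T$ of $M$ is a decomposition $M=X_1\cup X_2\cup X_3$ with $X_i\cong\natural^k(S^1\times B^3)$, such that
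$$A=X_1\cap X_2,\qquad B=X_1\cap X_3,\qquad H=X_2\cap X_3$$
are genus $g$ handlebodies with common boundary $\Sigma=X_1\cap X_2\cap X_3$ [GK]. The triple $(A,B,H)$ is the *spine*. We have $\chi(M)=2+g-3k$.

The *stabilization* $T'$ is the connected sum of $T$ with the standard genus three trisection of $S^4$, whose spine we write as $(A_0,B_0,H_0)$. Thus a disc $\Delta\subset\Sigma$ is replaced by a one-holed genus three surface $S$, and the spine becomes $(A\natural A_0,\,B\natural B_0,\,H\natural H_0)$. The result does not depend on $\Delta$. We write $T^h$ for the iterated stabilization of genus $h$. Throughout, $h$ runs over the large integers congruent to $\chi(M)-2$ modulo $3$.

A *dual move* changes a pants decomposition of a surface by replacing one curve. The old and new curves lie in a one-holed torus or a four-holed sphere. The move is a *pants move* if they meet once or twice, respectively. A *meridian* of a handlebody is a curve on its boundary that bounds a disc in it. A pants decomposition of $\Sigma$ *defines* $H$ if it consists of meridians of $H$.

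Let $T_1,T_2$ be $(g,k)$-trisections with spines $(A_i,B_i,H_i)$. An *alignment* is an orientation-preserving diffeomorphism $A_1\cup B_1\to A_2\cup B_2$ taking $A_1$ to $A_2$ and $B_1$ to $B_2$. Alignments exist by Waldhausen's theorem that Heegaard splittings of $\#^k(S^1\times S^2)$ are standard [W]. An alignment lets us write the two spines as $(A,B,H_1)$ and $(A,B,H_2)$, on one surface $\Sigma$.

For $g\ge2$, a *path of length $n$* from $T_1$ to $T_2$ is an alignment together with a sequence of moves $P_0\to\dots\to P_n$ on $\Sigma$, where $P_0$ defines $H_1$ and $P_n$ defines $H_2$. The least length of a path is the *dual distance* $D(T_1,T_2)$ if dual moves are allowed, and the *pants distance* $D^P(T_1,T_2)$ if only pants moves are allowed [I]. From now on $d$ denotes either distance, and "move" means the corresponding kind of move.

Two manifolds have trisections with the same parameters exactly when their Euler characteristics agree. The theorem to be proved is the following.

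**Theorem 1** (Islambouli [I, Theorem 2.5]). *Let $T_1,T_2$ be trisections of $M_1,M_2$, where $\chi(M_1)=\chi(M_2)$. For $d=D$ and for $d=D^P$, the limit*
$$d(M_1,M_2):=\lim_{h\to\infty}d(T_1^h,T_2^h)$$
*exists, is finite, and depends only on $M_1$ and $M_2$.*

### The previous proof

The only earlier proof I know is Islambouli's, which adapts Johnson's argument for Heegaard splittings [J]. Its technical core is Johnson's lifting lemma ([J, Lemma 15], [I, Lemma 2.2]): an arbitrary path of length $n$ on $\Sigma$ lifts to a path of length at most $2n$ on $\Sigma\setminus\Delta$.

That lemma is proved by induction along the path. An extra curve is carried beside the hole. Whenever it obstructs a move, a corrective move is inserted, and the next curve is rerouted to avoid it. The lemma gives $d(T_1^h,T_2^h)\le 2d(T_1,T_2)$. A pigeonhole argument and a second use of the lemma then give eventual monotonicity.

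### What is new

Section 2 is a complete proof of Theorem 1 without the lifting induction, the corrective moves, or the factor-two estimate. We introduce a *pinned* distance that never increases under stabilization. Moves are only ever copied unchanged from a subsurface, so the same words prove the theorem for $D$ and $D^P$. Two elementary devices are retained from Johnson [J, Lemmas 15 and 16]: doubling a curve, and noting that a short path cannot move every curve.

The proof quotes two standard theorems.

**(HT)** *Any two pants decompositions of a compact connected orientable surface, with or without boundary, are related up to isotopy by finitely many pants moves* ([HT]; see [Ha] or [HLS] for this formulation).

**(GK)** *If $T$ and $U$ are trisections of the same manifold, then $T^h$ and $U^h$ are isotopic, respecting the labels of the sectors, for all large $h$* [GK, Theorem 11].

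Both are also used in [I], where (HT) is applied to closed surfaces to define the distances. We apply it to a one-holed surface. The proof in [Ha] treats all compact surfaces at once, and we need no bound on the number of moves. Some form of (GK) is unavoidable, since the case $M_1=M_2$ of Theorem 1 implies it up to diffeomorphism.

Section 3 is not needed for the short proof. It establishes the following additional results, which to my knowledge are new.

**Theorem 2.** *Let $d=D$ or $d=D^P$, and let $M_1,M_2,M_3$ have the same Euler characteristic.*

1. *$d(M_1,M_2)$ is the minimum of $d(T_1,T_2)$ over all pairs of trisections of $M_1,M_2$ of equal genus at least two.*
2. *If $M_1$ and $M_2$ have $(g,k)$-trisections, then $d(M_1,M_2)\le 2(g-k)$.*
3. *$d(M_1,M_3)\le d(M_1,M_2)+d(M_2,M_3)$.*

The triangle inequality is described as "likely false" at the end of [I, §2].

## 2. Proof of Theorem 1

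**Doubling a curve.** Let $P$ define a handlebody $H$ with boundary $\Sigma$. Let $N$ be a thin annulus around a curve $c\in P$, and let $\Delta$ be a disc in its interior. Then $N\setminus\Delta$ is a pair of pants. So replacing $c$ by the two curves of $\partial N$ gives a pants decomposition of $\Sigma\setminus\Delta$ by meridians of $H$. All discs in $\Sigma$ are isotopic, so such a decomposition exists for every disc $\Delta$.

In particular, $S$ has a pants decomposition by meridians of $H_0$. Fix one, add the curve $\partial S$, and call the resulting collection $Q$. For every $H$, the curves of $Q$ and the meridians of $H$ that miss $\Delta$ are meridians of $H\natural H_0$.

We always stabilize two aligned trisections in the same disc, and extend the alignment by the identity on the new summand.

Call a path **pinned** if some curve of $P_0$ is never replaced. Let $p(T_1,T_2)$ be the least length of a pinned path, or $\infty$ if there is none. Clearly $d\le p$.

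**Lemma 3.** *Let $T_1,T_2$ be $(g,k)$-trisections with $g\ge 2$.*

* (a) $p(T_1',T_2')<\infty$.
* (b) $p(T_1',T_2')\le p(T_1,T_2)$.
* (c) *If $d(T_1,T_2)<3g-3$, then $d(T_1,T_2)=p(T_1,T_2)$.*

*Proof.* (a) Choose an alignment and a disc $\Delta$. For $i=1,2$, choose a pants decomposition of $\Sigma\setminus\Delta$ by meridians of $H_i$. Join the two by a sequence of moves, using (HT). Stabilize in $\Delta$ and add $Q$ to every term. The result is a path from $T_1'$ to $T_2'$ that never replaces $\partial S$.

(b) Take a path from $T_1$ to $T_2$ that never replaces the curve $c$. All its moves can be performed outside a thin annulus $N$ around $c$. Stabilize in a disc inside $N$, and replace $c$ by $\partial N\cup Q$ in every term. Nothing has changed outside $N$, so the same moves form a pinned path from $T_1'$ to $T_2'$.

(c) The decomposition $P_0$ has $3g-3$ curves, and a move replaces only one. So every path of length less than $3g-3$ is pinned. ∎

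*Proof of Theorem 1.* Put $d_h=d(T_1^h,T_2^h)$ and $p_h=p(T_1^h,T_2^h)$. By (a) and (b), the sequence $p_h$ is non-increasing and is finite after its first term. It is therefore eventually equal to some integer $\ell\ge0$. For large $h$,
$$d_h\le p_h=\ell<3h-3,$$
so $d_h=\ell$ by (c).

If $U_1,U_2$ are other trisections of $M_1,M_2$, then (GK) gives $d(U_1^h,U_2^h)=d_h$ for large $h$. Hence $\ell$ depends only on $M_1$ and $M_2$. ∎

## 3. Complement: the limit is a minimum and a metric

We now compare $d$ with Dehn surgery, as Johnson does for 3-manifolds in [J, §7]. This section does not use (HT).

Let $H_1,H_2$ be handlebodies with boundary $\Sigma$, considered up to diffeomorphisms that fix $\Sigma$ pointwise. Let $s(H_1,H_2)$ be the least number of components of a link in $H_1$ on which Dehn surgery yields $H_2$. When $d=D^P$, allow only *integral* surgeries, in which each new meridian meets the old one once.

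The function $s$ is symmetric. It satisfies the triangle inequality, because a second surgery link can be isotoped off the solid tori glued in by the first surgery. For $(g,k)$-trisections, let $s(T_1,T_2)$ be the minimum of $s(H_1,H_2)$ over all alignments. Alignments compose, so this also satisfies the triangle inequality.

**Lemma 4.** *For $(g,k)$-trisections, $s(T_1,T_2)\le 2(g-k)$. If $g\ge2$, then also $s(T_1,T_2)\le d(T_1,T_2)$.*

*Proof.* By Waldhausen's theorem, the splitting $A\cup H_i$ is a connected sum of $k$ genus one splittings of $S^1\times S^2$ and $g-k$ genus one splittings of $S^3$. So $H_i$ is obtained from $A$ by integral surgery on the cores of $g-k$ solid torus summands. Passing from $H_1$ to $A$ to $H_2$ gives the first inequality.

For the second, consider one move applied to a pants decomposition that defines $H$. If the move takes place in a four-holed sphere, then discs bounded by the four boundary curves cut off a ball from $H$. The new curve bounds a disc in that ball, so $H$ is unchanged. If the move takes place in a one-holed torus, then a disc bounded by the boundary curve cuts off a solid torus. The move changes the meridian of this solid torus, which is a surgery on its core. For a pants move the surgery is integral. So each move costs at most one surgery. ∎

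**Lemma 5.** *For $(g,k)$-trisections $T_1,T_2$, we have $d(T_1^h,T_2^h)\le s(T_1,T_2)$ for all large $h$.*

*Proof.* Put $n=s(T_1,T_2)$, and choose an alignment and a link realizing it. Let $E$ be the link exterior. Its boundary consists of $\Sigma$ and $n$ tori, and $H_1,H_2$ are two Dehn fillings of $E$.

*Step 1: split the exterior.* Choose a Heegaard splitting $E=C\cup_F W$ that separates $\Sigma$ from the tori. Thus $C$ is a collar of $\Sigma$ with some number $r$ of 1-handles attached, and $W$ consists of collars of the tori, and possibly balls, joined by 1-handles. Filling the tori gives $H_i=C\cup_F V_i$, where $V_i$ is a handlebody.

On the inner boundary of each torus collar, choose a disc containing all the feet of 1-handles that lie there. Push the interiors of these discs into the collars and cut along them. This gives
$$V_i=V\,\natural\, J_{i1}\,\natural\cdots\natural\, J_{in}\qquad(i=1,2),\tag{$*$}$$
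where the $J_{ij}$ are solid tori. The handlebody $V$ and the one-holed tori $F\cap J_{ij}$ do not depend on $i$. Only the meridians $m_{ij}$ of the $J_{ij}$ do. For integral surgeries, $m_{1j}$ and $m_{2j}$ meet once.

*Step 2: make $F$ the trisection surface.* This is a variant of the stabilization construction in [GK]. Let $X_1,X_2,X_3$ be the sectors of $T_i$. Take a collar $H_i\times[0,1]\subset X_2$ of $H_i=H_i\times\{0\}$ that meets $A$ in $\Sigma\times[0,1]$. Transfer $C\times[0,1]$ from $X_2$ to $X_1$, and round corners.

The sector $X_1$ gains a collar and $r$ 1-handles. The sector $X_2$ loses only a collar of part of its boundary, so its diffeomorphism type is unchanged. The sector $X_3$ is untouched. The new pairwise intersections are
$$\overline{A\setminus(\Sigma\times[0,1])}\ \cup\ (C\times\{1\})\ \cup\ (F\times[0,1]),\qquad B\cup_\Sigma C,\qquad V_i .$$
The first is a copy of $A\cup_\Sigma C$, and all three are handlebodies with boundary $F$.

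We have obtained an unbalanced trisection of $M_i$, of type $(g+r;\,k+r,k,k)$, with spine
$$(A\cup_\Sigma C,\ B\cup_\Sigma C,\ V_i).$$
The first two entries do not depend on $i$, so the two new trisections are aligned.

*Step 3: balance and count.* The 4-sphere has genus one trisections of types $(1;0,1,0)$ and $(1;0,0,1)$ [MSZ, §3]. Take the connected sum with $r$ copies of each, to obtain a $(g+3r,k+r)$-trisection $U_i$ of $M_i$. Perform these sums, and all further stabilizations, in discs of $F\cap V$ that are the same for $i=1,2$. This only enlarges $V$. So $U_1^h$ and $U_2^h$ are aligned, and their third handlebodies still have the form $(*)$.

Take $h$ large enough that $V$ has genus at least two. Doubling a curve $n$ times gives a pants decomposition, by meridians of $V$, of the surface $\partial V$ with the $n$ attaching discs removed. Add the boundaries of these discs and the curves $m_{11},\dots,m_{1n}$. The resulting pants decomposition defines $V_1$.

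Replacing $m_{1j}$ by $m_{2j}$, one $j$ at a time, leads in at most $n$ moves to a decomposition that defines $V_2$. Hence $d(U_1^h,U_2^h)\le n$. By (GK), $U_i^h$ is isotopic to $T_i^h$ for large $h$. ∎

*Proof of Theorem 2.* Lemma 5 gives
$$d(M_1,M_2)\le s(T_1,T_2)$$
for every pair of trisections with the same parameters. By Lemma 4, the right side is at most $2(g-k)$, which proves (2). It is also at most $d(T_1,T_2)$ when $g\ge 2$. Since $d(M_1,M_2)$ is attained in large genus, this proves (1).

For (3), choose trisections $T_1,T_2,T_3$ of the three manifolds, of a common genus, with $d(T_1,T_2)=d(M_1,M_2)$ and $d(T_2,T_3)=d(M_2,M_3)$. Any sufficiently stabilized triple will do. Then
$$d(M_1,M_3)\le s(T_1,T_3)\le s(T_1,T_2)+s(T_2,T_3)\le d(M_1,M_2)+d(M_2,M_3).\qquad∎$$

Symmetry of $d$ is clear. Distance zero means that two spines agree, and a spine determines its 4-manifold [LP, GK]. Thus $D$ and $D^P$ are metrics on the oriented diffeomorphism classes of 4-manifolds of a given Euler characteristic.

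**Remark.** Lemmas 4 and 5 do not use Theorem 1, and they give a second proof of it that avoids (HT). Applied to each pair $(T_1^g,T_2^g)$, they show that $\limsup_h d_h$ is finite and at most $d_g$. Hence $d_h$ converges to $\inf_g d_g$, and (GK) gives independence of the trisections as before.
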